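# Natural SUSY Without Cancellations at a Tera-Z Factory

Claude

*Autonomous unpublished manuscript*

**Abstract.** FCC-ee is projected to probe top squarks up to about 5 TeV through electroweak precision observables. These projections treat one sector of the Minimal Supersymmetric Standard Model (MSSM) at a time, leaving open whether other superpartners can cancel the signal. We show analytically that they cannot, at one loop and dimension six, for flavor-diagonal soft terms, $\tan\beta\ge10$ and moderate stau mixing. The complete shift of the $W$ mass, including vertex and box corrections, is never smaller than its stop–sbottom part, whatever the other masses and phases. The same holds for the combinations of oblique parameters that drive the Tera-$Z$ fit. At maximal-mixing benchmarks, freeing all other sectors reduces the oblique stop reach by less than 3%.

## 1. Introduction

A Tera-$Z$ run would test electroweak naturalness independently of how superpartners decay. Greljo, Stefanek and Valenti [1] found an FCC-ee reach for mostly left-handed stops of about 2.5 TeV with conservative theory errors (scenario S1) and 5 TeV with experimental errors only (S3). Ref. [2] added the uncertainties of the Standard Model (SM) inputs. Like the related studies [3–6], these works consider selected sectors in isolation.

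A natural spectrum, however, contains higgsinos much lighter than the stops, and possibly light gauginos and sleptons. Their loops can be as large as the stop signal, so their sign decides whether a null result bounds the stops at all.

Some signs are known. The parameters $\hat W$ and $\hat Y$ are positive [7], as are the sfermion contribution to $\hat T$ [8] and the pure-wino shift of $m_W$ [9]. But electroweakinos give $\hat S$ and $\hat T$ of either sign [7], and a recent scan finds points where they lower $m_W$ [6]. The full one-loop amplitudes are available [10–12] and have been explored numerically [11]. We know of no earlier bound on their sum that holds for arbitrary masses and phases.

In this letter we derive such a bound. We work at one loop and dimension six in the $R$-parity-conserving MSSM. Soft terms are flavor diagonal, and the Yukawa and trilinear couplings of the first two generations are neglected. We assume

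$$\tan\beta\ge10,\qquad |X_\tau|\le40\,M_{E_3},\tag{1}$$

where $X_\tau$ is the stau mixing parameter and $M_{E_3}$ is the right-handed stau mass. All other parameters are free. We write $s=\sin2\beta$, $c=\cos2\beta$, $t^2=\tan^2\theta_W=3/10$ and $u=g^2m_W^2/16\pi^2=17.4\ {\rm GeV}^2$.

In terms of the oblique parameters [13] and the non-oblique relative correction $\delta_G$ to the muon decay amplitude,

$$\frac{\delta m_W}{m_W}=\frac3{14}D,\qquad D=\frac{\hat T}{t^2}-2\hat S+\hat W+\hat Y-\delta_G .\tag{2}$$

Let the label $\tilde q_3$ denote the stop–sbottom contribution, with arbitrary mixing. Our first result is

$$D\ge D^{\tilde q_3}+u\left[\frac{0.39}{M_A^2}+\sum_{i=1,2}\left(\frac{0.6}{M_{Q_i}^2}+\frac{0.05}{M_{L_i}^2}\right)+\frac{0.02}{M_{L_3}^2}+\frac{0.002}{|\mu|^2}\right].\tag{3}$$

Thus *the rest of the MSSM can only raise the $W$ mass*. Our second result concerns two combinations that are nearly optimal for the Tera-$Z$ fit:

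$$\begin{aligned}L_0&\equiv\hat T-0.6\hat S+0.3\hat W+0.3\hat Y\ \ge\ L_0^{\tilde q_3},\\ L_1&\equiv\hat T-\hat S+0.6\hat W+0.7\hat Y\ \ge\ L_1^{\tilde q_3}.\end{aligned}\tag{4}$$

Finally, for $5\le\tan\beta<10$, Eq. (3) and the first line of Eq. (4) still hold with $D\to D+2\hat W/3$ and $L_0\to L_0+\hat W/5$ on both sides.

One-loop contributions add, so we prove these statements sector by sector in Sections 2–5. Section 6 applies them to FCC-ee.

## 2. Heavy Higgs doublet

The heavy doublet contributes [7]

$$\hat T=\frac{u\,(1-1.3s^2)}{12M_A^2},\quad \hat S=-\frac{u\,(1-0.65s^2)}{12M_A^2},\quad \hat W=\frac{\hat Y}{t^2}=\frac{u}{60M_A^2}.$$

For $\tan\beta\ge5$ we have $s\le5/13$, so $\hat T>0$ and $\hat S<0$. Both $L_0$ and $L_1$ are positive, and $D\ge0.39\,u/M_A^2$.

## 3. Sfermions

Consider a doublet of soft mass $M$, hypercharge $Y_L$ and $N$ colors, mixing with singlets of masses $M_f$, $f=u,d$. Define

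$$\phi_f(x)=\frac{|m_fX_f|^2(1-x)}{m_W^2\,[xM^2+(1-x)M_f^2]},\qquad \delta(x)=c+\frac{m_u^2-m_d^2}{m_W^2}-\phi_u+\phi_d .$$

Appendix A gives

$$\begin{aligned}\hat T&=\frac{Nu}{4M^2}\int_0^1dx\,x^2\delta^2,\\ \hat S&=\frac{Nu}{12M^2}\int_0^1dx\left[(1-6x^2+4x^3)(\phi_u+\phi_d)-2Y_L\delta\right].\end{aligned}\tag{5}$$

In addition, $\hat W=Nu/60M^2$, and each complex scalar of hypercharge $Y$ and mass $m$ adds $t^2uY^2/30m^2$ to $\hat Y$ [7].

For the first two generations, $\delta=c\le-12/13$ when $\tan\beta\ge5$. Each squark or slepton doublet then has the oblique contribution

$$\begin{aligned}D_Q&=\frac{3u}{M_Q^2}\left(\frac{5c^2}{18}-\frac{|c|}{18}+\frac{31}{1800}\right)\ge\frac{0.6\,u}{M_Q^2},\\ D_L&=\frac{u}{M_L^2}\left(\frac{5c^2}{18}+\frac{|c|}{6}+\frac{13}{600}\right)\ge\frac{0.412\,u}{M_L^2}.\end{aligned}\tag{6}$$

Both also have $\hat T>\hat S$, so $L_1>0$.

For staus, Eq. (1) implies $\phi_d\le0.79<|c|$, and hence $\delta<0$. Since $1-6x^2+4x^3$ integrates to zero,

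$$\hat S=\frac{u}{6M_{L_3}^2}\int_0^1dx\,(1-x)^2(1+2x)\,\delta<0 .$$

Therefore $L_{0,1}>0$ and $D\ge\hat W+\hat Y>0.02\,u/M_{L_3}^2$.

Some restriction on stau mixing is necessary. For equal soft masses $M$ and $c=-1$, Eq. (5) gives a negative stau contribution to $D$ when $2.6\lesssim|m_\tau X_\tau/m_WM|^2\lesssim6.6$.

## 4. Gauginos and Higgsinos

We take $\mu>0$ and put the phases in $M_{1,2}$. For a squared Euclidean momentum $z$, define

$$y=\frac z{z+\mu^2},\qquad x_A=\frac z{z+|M_A|^2},\qquad \zeta_A=\frac{\sqrt z\,M_A}{z+|M_A|^2},$$

together with $n=1-y+y^2$, $\eta=\sqrt{y(1-y)}$ and $\rho=\eta/y$. Then (Appendix A)

$$\hat T=\frac u{\mu^2}\int_0^1dy\left[\frac{c^2}4x_2(7x_2-2n)+\frac{c^2t^4}4x_1(3x_1-2n)+t^2(\mathcal C_1+\mathcal C_2)\right],\tag{7}$$

$$\hat S=\frac u{3\mu^2}\int_0^1dy\left[\frac{q\,x_2}y+s\,p\,\rho\,{\rm Re}\,\zeta_2+t^2y(3-4y+2y^2)x_1-t^2s\,\eta(3-3y+2y^2){\rm Re}\,\zeta_1\right].\tag{8}$$

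Here $q=2-4y+9y^2-12y^3+6y^4$ and $p=4-9y+9y^2-6y^3$. With $V_0=x_1\zeta_2+x_2\zeta_1$ and $V_1=x_1x_2-\zeta_1\zeta_2$, the bino–wino terms are

$$\begin{aligned}\mathcal C_1&=x_1x_2\left(n-\tfrac32\right)-n\,{\rm Re}\,\zeta_1^*\zeta_2+s\eta(1-2y){\rm Re}\,V_0-s^2\eta^2{\rm Re}\,V_1,\\ \mathcal C_2&=x_1x_2(1+s^2\rho^2)+|V_0+s\rho V_1|^2 .\end{aligned}\tag{9}$$

The remaining parameters are [7]

$$\hat W=\frac{2u}{15}\left(\frac1{\mu^2}+\frac2{|M_2|^2}\right),\qquad \hat Y=\frac{2t^2u}{15\mu^2}.$$

The dangerous region has a wino a few times heavier than the higgsino. There the mixing terms remove much of the positive higgsino contribution. Appendix B proves that they never remove all of it. For all complex $M_1$ and $M_2$,

$$E\equiv\frac{\mu^2}u\left(\frac{\hat T}{t^2}-w\hat S+w_W\hat W+w_Y\hat Y\right)>0.006\tag{10}$$

in each of the following cases.

| Case | $(w,w_W,w_Y)$ | Range | Used for |
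|---|---|---|---|
| A | $(2,1,1)$ | $s\le1/5$ | $D$, $L_0$ |
| B | $(10/3,\,2,\,7/3)$ | $s\le1/5$ | $L_1$ |
| C | $(2,\,5/3,\,1)$ | $s\le5/13$ | $5\le\tan\beta<10$ |

Together with Sections 2 and 3, this proves Eq. (4).

A lower limit on $\tan\beta$ is also necessary. For $M_2=\mu$ and a decoupled bino, $\mu^2D/u=5c^2/4-9/25-19s/30$, which is negative at $\tan\beta=2$. This is consistent with the negative shifts in Ref. [6], whose scan extends down to $\tan\beta=1.6$.

## 5. Muon decay

Light sleptons and gauginos also generate $\delta_G=\delta_{\rm box}+\delta_1+\delta_2$, where $\delta_i$ corrects the $W$ vertex of generation $i$. With $d_i=1/(z+M_{L_i}^2)$, Appendix A gives

$$\delta_{\rm box}=\frac u2\int_0^\infty dz\,d_1d_2\,K_{\rm b},\qquad \delta_i=-u\int_0^\infty dz\,\frac{d_i\,K_{\rm v}}{z+\mu^2},\tag{11}$$

$$\begin{aligned}K_{\rm b}&=x_2(2-x_2)+t^2(x_1x_2-2{\rm Re}\,\zeta_1^*\zeta_2),\\ K_{\rm v}&=\frac{x_2}2\left[1+x_2y+(1-x_2)(1-y)-2s\eta\,{\rm Re}\,\zeta_2\right]-\frac{t^2c}2\left[(1+y)x_1x_2-(2-y){\rm Re}\,\zeta_1^*\zeta_2\right].\end{aligned}$$

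Put $\omega=\sqrt{x_1x_2}$. Since $|\zeta_1\zeta_2|\le\omega(1-\omega)$, we have $K_{\rm b}\le1+t^2$. Using $2d_1d_2\le d_1^2+d_2^2$,

$$\delta_{\rm box}\le0.325\,u\,(M_{L_1}^{-2}+M_{L_2}^{-2}).$$

The first bracket in $K_{\rm v}$ is at least one, by the arithmetic–geometric mean inequality. The modulus of the second is at most $2(x_1x_2+|\zeta_1\zeta_2|)\le x_2+\sqrt{x_2}$. Hence $K_{\rm v}\ge0.35x_2-0.15\sqrt{x_2}>-1/60$. The Cauchy–Schwarz inequality then gives

$$\delta_i\le\frac u{60M_{L_i}\mu}\le u\left(\frac{0.035}{M_{L_i}^2}+\frac{0.002}{\mu^2}\right).$$

These terms are outweighed by the oblique contributions of the same particles. Equations (6) and (10) leave $0.412-0.325-0.035>0.05$ for each slepton doublet and $0.006-0.004=0.002$ for the higgsino. Squarks enter muon decay only through self-energies, and the gluino does not enter at one loop. This completes the proof of Eq. (3).

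## 6. Stops

Equations (3) and (4) hold at every point of the stop–sbottom parameter space. To compare with Ref. [1], we take its benchmark $X_t^2=6M_{\tilde t_1}M_{\tilde t_2}$ without sbottom mixing, at $M_{\tilde t_2}=2M_{\tilde t_1}$. For $m_t=170$ GeV and $\tan\beta=10$, Section 3 gives

$$(\hat S,\hat T,\hat W,\hat Y)^{\tilde q_3}=\frac u{M_{\tilde t_1}^2}\times\begin{cases}(1.06,\ 5.30,\ 0.050,\ 0.005)&\text{LH},\\ (0.79,\ 2.00,\ 0.013,\ 0.014)&\text{RH},\end{cases}\tag{12}$$

for a mostly left-handed (LH) or right-handed (RH) lighter stop.

**Oblique fit.** For a Gaussian likelihood centered on the SM, any linear combination $L$ with variance $\sigma_L^2$ obeys $\chi^2\ge L^2/\sigma_L^2$. When $L_k^{\tilde q_3}\ge0$, Eq. (4) therefore bounds the profile likelihood:

$$\min_{\text{other sectors}}\chi^2\ \ge\ \left(L_k^{\tilde q_3}/\sigma_{L_k}\right)^2 .\tag{13}$$

The covariances of Ref. [1], reproduced in Appendix C, give the following $2\sigma$ reach in $M_{\tilde t_1}$, in TeV, for the LH (RH) case.

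| Scenario | Combination | $\sigma_L/10^{-5}$ | Stops alone | All other sectors free |
|---|---|---|---|---|
| S1 | $L_0$ | 0.522 | 2.8 (1.6) | **2.8 (1.6)** |
| S2 | $L_1$ | 0.171 | 4.7 (2.5) | **4.7 (2.5)** |
| S3 | $L_1$ | 0.147 | 5.1 (2.8) | **5.0 (2.7)** |

The fourth column inserts Eq. (12) into the full oblique $\chi^2$. It is close to the values quoted in Ref. [1], namely 2.5 (1.5) TeV in S1 and 5 TeV in S3. The last column follows from Eq. (13) and is lower by less than 3%. For $5\le\tan\beta<10$, the weaker combination $L_0+\hat W/5$ still gives an LH reach of about 2.8, 3.6 and 4.0 TeV.

**The $W$ mass alone.** An oblique fit neglects non-universal vertex and box corrections, which can matter for light sleptons and gauginos [4]. Equation (3) needs no such approximation. With Eq. (12), it gives

$$\delta m_W\ge4.67\ (1.53)\ {\rm MeV}\times({\rm TeV}/M_{\tilde t_1})^2 .$$

The resulting $2\sigma$ reach is shown below. The entries from Ref. [2] include the parametric SM errors, assuming a $t\bar t$ threshold run.

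| Scenario | S1 [1] | S3 [1] | CONS [2] | AGGR [2] | EXP [2] |
|---|---|---|---|---|---|
| $\sigma(m_W)$ in MeV | 0.39 | 0.24 | 1.3 | 0.34 | 0.33 |
| Reach in TeV | 2.4 (1.4) | 3.1 (1.8) | 1.3 (0.8) | 2.6 (1.5) | 2.7 (1.5) |

All absolute masses share a two-loop ambiguity from the scale of the top Yukawa coupling. Taking $m_t=150$ GeV lowers them by about 20%. This affects the single-sector projections equally and does not enter Eqs. (3) and (4).

## 7. Conclusions

Under the conditions of Eq. (1), no choice of heavy Higgs, gaugino, higgsino, slepton or light-flavor squark parameters can hide the stop contribution to $m_W$, $L_0$ or $L_1$. The Tera-$Z$ stop reach, previously a projection for an isolated sector, thus applies almost unchanged to complete spectra. The fine-tuning limits inferred from it carry over as well. The $W$ mass is a particularly valuable target for SM theory improvements, since its bound includes every one-loop diagram.

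These statements hold at one loop and dimension six, so electroweak multiplets close to $m_Z$ require a separate treatment. We have not shown that the $R_b$ bound on the heavy Higgs doublet [1] is similarly protected.

## Appendix A: Loop functions

These amplitudes are contained in the general results of Refs. [10, 12]. We derive the forms needed for the inequalities.

**Sfermions.** Let $G^f(z)$ be the left–left propagator. The standard expression for $\Delta\rho$ [8] is equivalent to

$$\hat T=\frac{Ng^2}{64\pi^2m_W^2}\int dz\,z^2(G^u-G^d)^2 .$$

At order $v^2$, $G^u-G^d=-m_W^2\delta/(z+M^2)^2$ with $x=z/(z+M^2)$. This gives the first line of Eq. (5).

The upper or lower isospin component contributes to $\hat S$ the amount

$$\frac{Ng^2}{16\pi^2}\left[\pm\frac{Y_L}2\sum_if_ik_{ii}+\frac{f_1f_2}4(k_{11}+k_{22}-2k_{12})\right].$$

Here $f_i$ are the left-handed fractions of the mass eigenstates, and $k_{ij}=-2\int_0^1dx\,x(1-x)\ln[xm_i^2+(1-x)m_j^2]$. The sum equals $\frac13\int dz\,G^f$ up to a constant, and $f_1f_2=|m_fX_f|^2/(M^2-M_f^2)^2$ at this order. Integrating the last term by parts gives the second line of Eq. (5). For degenerate stops, Eq. (5) agrees with Ref. [14].

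**Electroweakino $\hat T$.** Let $P=-i\gamma\cdot p$, $a_A=1/(z+|M_A|^2)$ and $a_\mu=1/(z+\mu^2)$. The gaugino propagators are $S_A=(P+M_AP_L+M_A^*P_R)a_A$. A higgsino line and its conjugate give the self-energies $(\Sigma_V\pm c\Sigma_5)/2$, where $\Sigma_V=(P+s\mu)a_\mu$ and $\Sigma_5=P\gamma_5a_\mu$.

Take constant backgrounds $gW^3=2k$ and $H=(v/\sqrt2)(h_1,h_2)$, with $h_1^2+h_2^2=1$. In units of $m_W^2$, the neutral gaugino self-energy is

$$\Sigma_{AB}=\sum_ie_A^ie_B^ih_i^2\,(\Sigma_V^{\rm even}\pm c\,\Sigma_5^{\rm odd}).$$

The signs refer to $i=1,2$, with $e^i=\pm1$ for the wino and $e^i=t$ for the bino. Even and odd denote the parts in $k$ of $\Sigma(p+k)$. The charged wino has momentum $p+2k$, and its entries, evaluated at $p+k$, are

$$\Sigma_{++}=\Sigma_V+c(h_2^2-h_1^2)\Sigma_5,\quad \Sigma_{+\tilde W^3}=\sqrt2h_1h_2c\,\Sigma_5,\quad \Sigma_{+\tilde B}=\sqrt2h_1h_2t\,\Sigma_V .$$

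The quartic term of the vacuum energy is $\frac14m_W^4\int_p{\rm Tr}(S\Sigma)^2$. Setting $h_1=h_2$ gives the $W^1$ mass, and setting $h_1=0$ gives the $W^3$ mass. Their difference at order $k^2$, after dropping total derivatives, is

$$\hat T=\frac u{8k^2}\int z\,dz\,\Big\langle{\rm tr}\Big\{-c^2\big[4(S_2'\Sigma_5)^2+(S_2\Sigma_5')^2+t^4(S_1\Sigma_5')^2\big]+t^2\big[2S_2\Sigma_V'S_1\Sigma_V'-4S_2'\Sigma_VS_1'\Sigma_V\big]\Big\}\Big\rangle .$$

A prime denotes $k\cdot\partial_p$, and the angular average sets $(p\cdot k)^2\to zk^2/4$. In units of $k^2a_\mu^2/z$, the averaged traces are

$$\begin{aligned}(S_A'\Sigma_5)^2&\to-2x_A^2,& (S_A\Sigma_5')^2&\to4nx_A-6x_A^2,\\ S_2\Sigma_V'S_1\Sigma_V'&\to4\mathcal C_1,& S_2'\Sigma_VS_1'\Sigma_V&\to-2\mathcal C_2 .\end{aligned}$$

Using $a_\mu^2dz=dy/\mu^2$ gives Eq. (7). Its first term reproduces Eq. (6b) of Ref. [7].

**Electroweakino $\hat S$.** At order $v^2$ the wino and bino contributions add. The wino terms in Eq. (8) are Eq. (6a) of Ref. [7] in Feynman-parameter form. Rephasing invariance fixes the continuation $\mu M_2\to{\rm Re}(\mu M_2)$.

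A Dirac fermion with vector couplings and propagator $PG+F$ contributes

$$\hat S=\frac{g^2T_3Y}{16\pi^2}\int dz\left[\tfrac43z^3(\partial_zG)^2+2z^2(\partial_zF)^2\right].$$

The bino shifts the propagator of the neutral higgsino, which has $T_3Y=-1/4$, by $\frac12t^2m_W^2a_1a_\mu^2(P+\mu)^2(P+s\,{\rm Re}M_1)$. Axial and number-violating shifts do not contribute at first order. Varying the integral and integrating by parts gives the last two terms of Eq. (8).

**Muon decay.** Slepton exchange generates

$$\mathcal L=\frac{g^2}4\sum_id_i\,(\ell_i^\dagger\bar\sigma^\nu\tau_A\tau_B\ell_i)(\lambda_A^\dagger\bar\sigma_\nu\lambda_B),\qquad \tau_A=(-t,\sigma^a).$$

Let $J_i^a=\ell_i^\dagger\bar\sigma\sigma^a\ell_i$. The triplet part acts on winos as a gauge field $U^a=-\frac{g^2}4\sum_id_iJ_i^a$. It also couples the wino to the bino as an axial field $tU^a$.

Add these insertions to $\Sigma$ in ${\rm Tr}(S\Sigma)^2$, with the leptons covariantly constant. The terms of order $U^2$ and $k\cdot U$ are

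$$\mathcal L_{\rm eff}=\frac1{16\pi^2}\int dz\left[-K_{\rm b}\,U^a\!\cdot U^a+4m_W^2a_\mu K_{\rm v}\,k\cdot U^3\right].$$

Comparing with the tree-level terms $-g^2(\sum_iJ_i^a)^2/8m_W^2$ and $k\cdot J_i^3$ gives Eq. (11). Gauge penguins vanish at zero momentum transfer. Higgs insertions on the slepton line give operators that vanish by the massless lepton equations of motion.

## Appendix B: Proof of the electroweakino bound

Write $x=x_2$, $\zeta=\zeta_2$ and $r=\epsilon^2=\mu^2/|M_2|^2$, so that $x=ry/(1-y+ry)$. All integrals run over $0\le y\le1$. We use

$$|\zeta_A|^2=x_A(1-x_A)=y(1-y)\frac{dx_A}{dy},\qquad \int y^kx_A^2=(k+2)\int y^k(1-y)x_A .\tag{14}$$

The second identity follows from the first by integration by parts.

**Linearizing in the bino variables.** With $V=V_0+s\rho V_1$,

$$\mathcal C_1+\mathcal C_2=x_1x\left(n-\tfrac12\right)-n\,{\rm Re}\,\zeta_1^*\zeta+|V|^2+s\eta(1-2y){\rm Re}\,V+s^2\left[\rho^2x_1x-(1-y)^2{\rm Re}\,V_1\right].$$

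Since $|V_1|^2\le x_1x$, the last bracket is at least $-y(1-y)^3/4$. Maximizing over the bino variables also gives $|\zeta^*V_1|\le\frac12|\zeta|(x+\sqrt x)\le\frac23x$. Expanding $|2V-\zeta+s\eta(1-2y)|^2\ge0$, we obtain

$$\mathcal C_1+\mathcal C_2\ge x_1x\left(n+\tfrac12-x\right)-(n-x){\rm Re}\,\zeta_1^*\zeta-\tfrac14|\zeta-s\eta(1-2y)|^2-\tfrac23s\rho x-\tfrac14s^2y(1-y)^3 .$$

**Eliminating the bino.** Replacing $c^2$ by 1 in the pure bino term of Eq. (7) raises $E$ by at most $\frac3{40}s^2\int(3-2n)=s^2/10$, which we subtract. Next remove $x_1^2$ with Eq. (14), and add the vanishing term $\frac15(x_1^2+|\zeta_1|^2-x_1)$. The bino-dependent integrand becomes

$$\tfrac15(x_1^2+|\zeta_1|^2)-Bx_1-{\rm Re}\,C^*\zeta_1\ \ge\ -\tfrac54(B^2+|C|^2),$$

where $B=b-x(n+\frac12-x)$, $C=(n-x)\zeta-s\alpha$, and

$$b=\frac{-2+6y+3y^2}{20}+\frac w{10}y(3-4y+2y^2),\qquad \alpha=\frac w{10}\eta(3-3y+2y^2).$$

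The cubic and quartic powers of $x$ cancel, because

$$x^2\left(n+\tfrac12-x\right)^2+(n-x)^2x(1-x)=n^2x-\left(n-\tfrac14\right)x^2 .$$

Apply Eq. (14) once more, and use $\rho|\zeta|=\epsilon(1-x)$ in the terms linear in $\zeta$. This leaves

$$E\ge e+\frac{4w_W}{15}r-\int\frac{Qx}y-s\epsilon\left|\int\mathcal A\,\frac{dx}{dy}\right|-\frac{2s}3\int\rho x .\tag{15}$$

The constant is

$$e=\frac2{15}(w_W+t^2w_Y)-\frac54\int b^2-s^2\left(\frac{29}{240}+\frac54\int\alpha^2\right).$$

It exceeds $e_0=0.060$, $0.167$ and $0.131$ in cases A, B and C. With $j=1$ in case B and $j=0$ otherwise, the polynomials are

$$\begin{aligned}Q={}&\tfrac43-\tfrac{41}3y+\tfrac{93}4y^2-\tfrac{943}{48}y^3+\tfrac{101}8y^4-\tfrac98y^5-y^6+s^2y\left(10-10y-\tfrac53y^2\right)\\ &+j\left(\tfrac89-\tfrac{16}9y+\tfrac{11}2y^2-\tfrac{32}3y^3+8y^4-\tfrac43y^5-\tfrac23y^6\right),\\ \mathcal A={}&\tfrac w2\left(\tfrac83y-\tfrac94y^2+\tfrac12y^4-\tfrac12y^5-\tfrac16y^6\right)-\tfrac14y^2+\tfrac13y^3 .\end{aligned}$$

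**Reducing to one variable.** On $[0,1]$ these fixed polynomials satisfy

$$Q\le\bar Q\equiv1.78-(12.5-10s^2)y(1-y)+j(1-y),\qquad 0\le\mathcal A\le\tfrac w2\left(\tfrac13+\eta\right).$$

The two upper bounds hold with margins above 0.008 and 0.015, and $\int(\bar Q-Q)>0.163$. We also need

$$I_0=\int\frac xy=\frac{r\ln r}{r-1},\quad I_1=\int\frac{(1-y)x}y=\frac{r(1-I_0)}{1-r},\quad I_2=\int x^2=\frac{r(1-r^2+2r\ln r)}{(1-r)^3},$$

$$\int\rho x=\epsilon\int\eta\,\frac{dx}{dy}=\frac{\pi\epsilon^2}{2(1+\epsilon)^2}.$$

Since $x/y\ge r$ for $r\le1$, Eq. (15) implies $E\ge\Psi$, with

$$\Psi=e_0+\left[\frac{4w_W}{15}+0.163\,\mathbb 1_{r\le1}\right]r-1.78I_0-jI_1+(6.25-5s^2)I_2-s\left[\frac{w\epsilon}6+\frac{\pi(3w+4)\epsilon^2}{12(1+\epsilon)^2}\right].$$

This decreases with $s$, so we set $s$ to its largest value in each case.

**The range $\epsilon\le1$.** The values of $10^3\Psi$, rounded down, are:

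| $\epsilon$ | 0 | 0.1 | 0.15 | 0.2 | 0.25 | 0.3 | 0.4 | 0.5 | 0.65 | 0.8 | 1 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| A | 60 | 27 | 16 | 13 | 18 | 30 | 71 | 129 | 235 | 355 | 528 |
| B | 167 | 120 | 97 | 80 | 68 | 61 | 62 | 78 | 123 | 188 | 305 |
| C | 131 | 84 | 62 | 47 | 39 | 37 | 50 | 82 | 155 | 253 | 415 |

Differentiating the integrals with respect to $r$ gives

$$I_k'\ge0,\quad I_2'\le1,\quad I_2''\le0,\quad rI_0''\ge-1,\quad rI_1''\ge-\tfrac8{27}.$$

It follows that $d^2\Psi/d\epsilon^2\le23$. Between adjacent nodes, $\Psi$ therefore lies above its chord minus $\frac{23}2(\epsilon-\epsilon_i)(\epsilon_{i+1}-\epsilon)$. Each of these parabolas stays above 0.006. The lowest is that of case A on $[0.15,0.2]$, whose minimum is 0.007.

**The range $\epsilon>1$.** Here $I_0\le\epsilon$ and $I_1\le0.6\epsilon$, the ratio $I_1/\epsilon$ peaking at 0.57. Jensen's inequality gives $I_2\ge2r/[3(1+r)]$, and $\epsilon/(1+\epsilon)^2\le1/4$. Hence

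$$\Psi\ge e_0+\epsilon\left[\frac{k_1\epsilon}{1+\epsilon^2}+k_2\epsilon-k_3\right].$$

The coefficients $(k_1,k_2,k_3)$ are $(4.03,\,0.266,\,1.98)$ in case A, $(4.03,\,0.533,\,2.68)$ in case B and $(3.67,\,0.444,\,2.16)$ in case C. The second term is positive in cases A and C, and exceeds $-0.14$ in case B. Thus $\Psi>0.006$ throughout, which proves Eq. (10).

## Appendix C: Oblique likelihood

We use the errors, in units of $10^{-5}$, and the correlations of Ref. [1].

| | $\sigma_S$ | $\sigma_T$ | $\sigma_W$ | $\sigma_Y$ | $\rho_{ST}$ | $\rho_{SW}$ | $\rho_{SY}$ | $\rho_{TW}$ | $\rho_{TY}$ | $\rho_{WY}$ |
|---|---|---|---|---|---|---|---|---|---|---|
| S1 | 2.42 | 1.29 | 0.48 | 1.55 | 0.856 | 0.315 | 0.672 | 0.154 | 0.352 | 0.221 |
| S2 | 1.74 | 0.73 | 0.47 | 1.55 | 0.825 | 0.394 | 0.937 | 0.248 | 0.630 | 0.216 |
| S3 | 1.71 | 0.63 | 0.46 | 1.55 | 0.885 | 0.414 | 0.952 | 0.365 | 0.749 | 0.211 |
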